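\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\setlist[enumerate,1]{label=(\roman*)}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\A}{\mathcal A}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fv}{\mathfrak v}
\newcommand{\fz}{\mathfrak z}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Superintegrable systems on homogeneous spaces}
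\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the homogeneous Riemannian manifolds that carry a maximally superintegrable system, in every dimension, for arbitrary potentials and for integrals of arbitrary order in the momenta. Besides the Euclidean spaces and the compact symmetric spaces of rank one there is exactly one family. It consists of solvable extensions of two-step nilpotent groups whose structure matrices have a constant, rational and non-zero spectrum. This family contains the hyperbolic spaces and all Damek--Ricci spaces. We show that the latter are superintegrable of second order. This yields complete second order systems that are not St\"ackel equivalent to any system on a symmetric space.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Hamiltonian system on an $n$-dimensional Riemannian manifold is maximally superintegrable if it has $2n-1$ independent integrals that are polynomial in the momenta. The classification of such systems has two parts. One has to find the geometries that can carry them, and then the potentials on each geometry.

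Most of what is known concerns the second part, for integrals of second order and on conformally flat spaces. On surfaces, every second order system is St\"ackel equivalent to a system on a space of constant curvature \cite{KKM05}. Kress, Sch\"obel and Vollmer describe the non-degenerate ones as geometric structures on conformal surfaces \cite{KSVsurf}. This belongs to a programme that treats the systems on a given manifold as the points of an algebraic variety \cite{KSV23}. In higher dimensions the programme has led to a detailed theory of abundant systems \cite{KSV24,Vol26}, and these exist only on conformally flat manifolds. The tractor methods of \cite{GGK26} also assume conformal flatness.

Much less is known about the first part, even for homogeneous spaces. Geodesic flows on many homogeneous spaces are integrable in the commutative or the non-commutative sense \cite{Thi81,BJ03,JMMZZ26}, and there is recent progress on the Killing tensors of symmetric spaces \cite{MN26}. But the only homogeneous spaces for which we know of an earlier proof of \emph{maximal} superintegrability are the Euclidean spaces and the symmetric spaces of rank one, where the Killing vectors already suffice.

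\subsection{Novelty of the present paper}

We solve the first part of the problem for all homogeneous Riemannian manifolds. No assumption is made on the dimension, the potential or the order of the integrals. The answer involves the following spaces.

\begin{definition}\label{def:SJ}
Let $\fv\neq0$ and $\fz$ be Euclidean vector spaces, and let $\zeta\mapsto J_\zeta$ be a linear map $\fz\to\mathfrak{so}(\fv)$. We denote by $S(J)$ the manifold $\RR\times\fv\times\fz$, with positions $(t,v,z)$ and momenta $(p_t,p,\zeta)$, whose metric is given by
\begin{equation}\label{eq:SJ}
2H=p_t^2+e^{t}\,|P|^2+e^{2t}\,|\zeta|^2,\qquad P=p+\tfrac12J_\zeta v .
\end{equation}
We call $J$ \emph{resonant} if there are non-zero rational numbers $\lambda_j$ such that, for every $\zeta$, the eigenvalues of $J_\zeta$ are $i\lambda_j|\zeta|$.
\end{definition}

The space $S(J)$ is a solvable Lie group with a left-invariant metric. It is a one-dimensional extension of the nilpotent group with Lie algebra $\fv\oplus\fz$ and bracket $\langle[x,y],\zeta\rangle=\langle J_\zeta x,y\rangle$. The case $\fz=0$ is allowed and gives real hyperbolic space.

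\begin{theorem}\label{thm:main}
For a simply connected homogeneous Riemannian manifold $M$ of dimension $n\geq2$ the following are equivalent.
\begin{enumerate}
\item Some open subset of $M$ carries a maximally superintegrable system, with any potential and of any order.
\item The geodesic flow of $M$ is maximally superintegrable.
\item Up to a constant rescaling, $M$ is a Euclidean space, a compact symmetric space of rank one, or a space $S(J)$ with $J$ resonant.
\end{enumerate}
\end{theorem}

If $\fz\neq0$ and $J_\zeta^2=-|\zeta|^2$, then $S(J)$ is a \emph{Damek--Ricci space} \cite{DR92,BTV95}. These spaces are Einstein. They include the complex, quaternionic and octonionic hyperbolic spaces, but most of them are not symmetric.

\begin{theorem}\label{thm:DR}
The geodesic flow of every Damek--Ricci space is maximally superintegrable of second order. If the space is not symmetric, this system is not St\"ackel equivalent to any system on a locally symmetric space.
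\end{theorem}

So the reduction to constant curvature that governs the two-dimensional theory has no counterpart in higher dimensions, even among complete homogeneous Einstein metrics and even if all symmetric spaces are admitted as models.

\begin{corollary}\label{cor:main}
Let $M$ be as in Theorem~\ref{thm:main} and suppose that it carries a maximally superintegrable system.
\begin{enumerate}
\item If $M$ is compact, it is symmetric of rank one. If $M$ is symmetric, it is flat or of rank one. If $M$ is a nilpotent group, it is flat.
\item If $n\leq3$, then $M$ has constant curvature.
\item If $n=4$, then up to scale $M$ has constant curvature, or is $\CC P^2$, or is $S(J)$ with $\dim\fv=2$, $\dim\fz=1$ and $J_\zeta^2=-\lambda^2\zeta^2$ for a rational $\lambda>0$.
\end{enumerate}
\end{corollary}

Our necessary conditions come from leading forms of integrals and from holonomy along complex trajectories. Both ideas are due to Ziglin \cite{Zig82}, and variational equations were applied to superintegrability in \cite{MPY08}. We combine them with the action of the isometry group on Killing tensors. This gives conditions on trajectories that close up only modulo an isometry, and these conditions pass to quotient groups. Theorem~\ref{thm:main} may be compared with Heber's classification of homogeneous harmonic spaces \cite{Heb06}, in which the Damek--Ricci spaces are the only non-symmetric case. Their geodesics have long been known explicitly \cite{CDKR91,BTV95}.

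\subsection{Structure of the paper}

Section~\ref{sec:prelim} turns superintegrability into a growth estimate for Killing tensors and reduces the problem to solvable groups. In Section~\ref{sec:solvable} we derive the integrability conditions on such groups and show that, unless the metric is flat, the derived algebra has codimension one. Section~\ref{sec:layers} determines the metric layer by layer. Section~\ref{sec:resonant} constructs the integrals on the resonant spaces and completes the proof of Theorem~\ref{thm:main}. Damek--Ricci spaces are treated in Section~\ref{sec:DR}.

\subsection{Notation}

Time is denoted by $\tau$, and a dot is the derivative with respect to $\tau$. Inner products are used to identify vectors and covectors, and an asterisk on a linear map denotes its transpose. Inner products are extended \emph{bilinearly} to complex vectors, so $|x|^2=\langle x,x\rangle$ may be any complex number. The Hamiltonian vector field of $H$ is $X_H$. For a Killing vector $X$ we write $\hat X$ for its lift to the cotangent bundle.

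\section{Preliminaries}\label{sec:prelim}

Throughout, $M$ is a simply connected homogeneous Riemannian manifold of dimension $n\geq2$. In particular it is complete and real analytic.

\subsection{Superintegrable systems}

\begin{definition}
A \emph{maximally superintegrable system} on a connected open set $U\subset M$ is a Hamiltonian $\frac12|p|^2+V$, with $V$ smooth on $U$, that has $2n-1$ functionally independent integrals polynomial in the momenta. It is of \emph{second order} if these integrals can be chosen of degree at most two.
\end{definition}

Let $\A_d$ be the space of complex-valued integrals of the geodesic flow of $M$ that are polynomial of degree at most $d$ in the momenta, and let $\A=\bigcup_d\A_d$. The homogeneous components of these integrals are the Killing tensors.

We use the standard prolongation of the Killing equation, see for instance \cite{Wol98}. It identifies Killing tensors of rank $j$ with the parallel sections of a connection built from the metric, and shows that such a tensor is determined by its $j$-jet at any point. Hence $\A_d$ is a finite-dimensional representation of the isometry group. Moreover, Killing tensors on a connected open subset of $M$ are analytic and extend to all of $M$.

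\begin{lemma}\label{la:growth}
If an open subset of $M$ carries a maximally superintegrable system, then there is $c>0$ with
\begin{equation}\label{eq:growth}
\dim\A_d\geq c\,d^{\,2n-1}\qquad\text{for all }d.
\end{equation}
\end{lemma}

\begin{proof}
The monomials in the $2n-1$ given integrals are linearly independent. So the system has at least $c\,d^{2n-1}$ linearly independent integrals of degree at most $d$. Filter this space by degree. The part of highest degree of an integral is a Killing tensor, so the associated graded space embeds into $\A_d$.
\end{proof}

\begin{remark}
The necessity part of Theorem~\ref{thm:main} uses only \eqref{eq:growth}. The same estimate holds in the presence of a magnetic field. It also holds if $\Delta+V$ commutes with $2n-1$ differential operators whose ordered monomials are linearly independent. So neither magnetic nor quantum systems lead to further spaces.
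\end{remark}

From now until the end of Section~\ref{sec:layers} we assume \eqref{eq:growth} and put $H=\frac12|p|^2$.

\subsection{Leading forms}

Let $z$ be a non-zero covector, possibly complex, at a point of $M$. The \emph{leading form} of $F\in\A$ at $z$ is the lowest non-zero homogeneous term of its Taylor series. Since $X_HF=0$, it is a polynomial on the $(2n-1)$-dimensional complex vector space
\[
T=T_z(T^*M)_\CC\big/\CC X_H(z).
\]
The next lemma is our substitute for Ziglin's lemma.

\begin{lemma}\label{la:leading}
No non-zero polynomial vector field on $T$ annihilates all leading forms. A linear automorphism of $T$ that fixes all leading forms has finite order.
\end{lemma}

\begin{proof}
Let $0\neq F\in\A_d$. Some derivative of $F$ of order at most $d$ in the positions is, at the base point of $z$, a non-zero polynomial of degree at most $d$ in the momenta. Hence $F$ vanishes to order at most $2d$ at $z$. Filtering $\A_d$ by the order of vanishing, we see that the leading forms of degree at most $2d$ span a space of dimension at least $c\,d^{2n-1}$.

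Given a non-zero vector field, choose an affine hyperplane that is transverse to it at some point. A polynomial annihilated by the field is determined by its restriction to this hyperplane. Such polynomials of degree at most $2d$ therefore form a space of dimension $O(d^{2n-2})$. This proves the first claim. It follows that the algebraic group fixing all leading forms has zero Lie algebra, so it is finite.
\end{proof}

\subsection{Reduction to solvable groups}

Let $\varphi_\tau$ be the geodesic flow.

\begin{lemma}\label{la:translate}
Let $h$ be an isometry that acts trivially on $\A$, and suppose $\varphi_\ell(z)=hz$ for a real unit covector $z$ and some $\ell>0$. Then $\varphi_{q\ell}=h^q$ on the whole unit cotangent bundle for some $q\geq1$, and $M$ is compact.
\end{lemma}

\begin{proof}
The Poincar\'e map of $h^{-1}\varphi_\ell$ at $z$ preserves every element of $\A$. Its linear part has finite order $q$ by Lemma~\ref{la:leading}. If its $q$-th power were not the identity, the first non-linear term of this power would be a polynomial vector field annihilating all leading forms. So the $q$-th power is the identity.

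Thus $h^qz'=\varphi_{\tau(z')}(z')$ for all unit covectors $z'$ near $z$, with a smooth function $\tau$. Pulling back the tautological $1$-form gives $d\tau=0$. By analyticity $\varphi_{q\ell}=h^q$ on the unit cotangent bundle. Hence all geodesics from a point $x$ meet at $h^qx$ at time $q\ell$. None of them minimises beyond this time, so $M$ is compact.
\end{proof}

We need two results on closed geodesics. A complete, non-contractible Riemannian manifold with a cocompact isometric group action has a non-constant closed geodesic \cite{LZ19}. A compact simply connected homogeneous Riemannian manifold with periodic geodesic flow is a symmetric space of rank one \cite[Theorem~7.55]{Bes78}.

\begin{proposition}\label{prop:reduction}
Either $M$ is a compact symmetric space of rank one, or a solvable group of isometries acts simply transitively on $M$.
\end{proposition}

\begin{proof}
If $M$ is not contractible, it has a closed geodesic. By Lemma~\ref{la:translate} with $h=1$ it is compact with periodic geodesic flow, and we are in the first case.

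Let $M$ be contractible and let $G$ be its connected isometry group. Then the isotropy groups are maximal compact subgroups of $G$. The action of $G$ on $\A$ is faithful. Indeed, an element $h\neq1$ of the kernel fixes all Killing vectors, so it is central. It therefore has constant displacement and translates a geodesic, which contradicts Lemma~\ref{la:translate}.

Write $G=RL$ with $R$ the radical and $L$ a Levi subgroup. A subgroup of finite index in the centre of $L$ acts trivially in all finite-dimensional representations, so this centre is finite. In an Iwasawa decomposition $L=N_LA_LK_L$ the group $K_L$ is therefore compact and has a fixed point. So the solvable group $RN_LA_L$ is transitive.

The rest is standard, cf.\ \cite{GW88}. An element of the derived algebra of this group acts nilpotently on $\A$, and an element of the isotropy algebra acts semisimply. Hence these two subalgebras meet trivially. A complement to the isotropy algebra that contains the derived algebra generates a transitive subgroup with discrete isotropy. As $M$ is simply connected, this subgroup is simply transitive.
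\end{proof}

\section{Integrability conditions on solvable groups}\label{sec:solvable}

We may now assume that $M=S$ is a simply connected solvable Lie group with a left-invariant metric. Let $\fs$ be its Lie algebra, $\fn=[\fs,\fs]$, and $N$ the corresponding subgroup. We put $r=\dim\fs/\fn$.

By a \emph{quotient} of $S$ we always mean $S/I$, where $I\subset N$ is a connected normal subgroup and the projection is a Riemannian submersion. The geodesics of a quotient are the projections of those geodesics of $S$ whose momentum annihilates the Lie algebra of $I$.

\subsection{Complex trajectories}

Let $S_\CC$ be the simply connected complex group with Lie algebra $\fs_\CC$. It acts on each $\A_d$. Writing covectors as pairs $(s,\mu)$, with $\mu\in\fs_\CC^*$ the left-invariant momentum, the formula $F(s,\mu)=(s^{-1}F)(1,\mu)$ extends each $F\in\A$ to a holomorphic integral on $T^*S_\CC$. By homogeneity, Lemma~\ref{la:leading} holds at every point with $\mu\neq0$.

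A complex trajectory is \emph{steady} if $\mu$ is constant along it. If a path on a trajectory leads from $z$ to $hz$ with $h\in S_\CC$, we call $h$ its \emph{displacement}. The \emph{holonomy} of a closed path is its linearised Poincar\'e map on $T$.

The weights of $\fs$ on $\A$ generate a countable group $\Lambda$ of linear forms on the vector group $S_\CC/N_\CC$. It contains the roots of $\fs$, because $\A_1$ contains the Killing vectors. We call $h$ \emph{tame} if its image $\bar h\in S_\CC/N_\CC$ satisfies $\lambda(\bar h)\notin2\pi i\mathbb Z\setminus\{0\}$ for all $\lambda\in\Lambda$. This notion makes sense in every quotient. All elements of $N_\CC$ are tame. On any line through the origin, all but countably many values of $\bar h$ are tame.

\begin{proposition}\label{prop:conditions}
The following hold in $S$ and in each of its quotients.
\begin{enumerate}
\item At every equilibrium with $\mu\neq0$ of the reduced flow on $N_\CC\backslash T^*S_\CC$, the linearisation is nilpotent.
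\item If a path on a non-steady trajectory has tame displacement, then it is closed and its holonomy has finite order.
\end{enumerate}
\end{proposition}

\begin{proof}
We first treat $S$ itself.

(i) At a point $z$ over the equilibrium we have $X_H(z)=\hat X(z)$ for some $X\in\fn_\CC$. The field $X_H-\hat X$ vanishes at $z$ and commutes with $X_H$, so its linear part induces an endomorphism $L$ of $T$. On $\A_d$ this field acts as $-\hat X$, which is nilpotent by Lie's theorem. So $L$ acts nilpotently on each leading form, and its semisimple part annihilates them all. By Lemma~\ref{la:leading}, $L$ is nilpotent. The linearised reduced flow is a quotient of $L$.

(ii) Let $h$ be the displacement. Then $h=\exp X$ for some $X\in\fs_\CC$. This follows by induction along a flag of ideals, since
\[
\exp(X+W)=\exp X\,\exp\Bigl(\frac{1-e^{-\alpha(X)}}{\alpha(X)}\,W\Bigr)
\]
for $W$ in a one-dimensional ideal with root $\alpha$, and the factor of $W$ is non-zero by tameness. Tameness also implies that distinct eigenvalues of $X$ on $\A_d$ have distinct exponentials. Hence $X$ acts on $\A_d$ as a polynomial in $h$.

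The order of vanishing of an integral is constant along a trajectory. So the filtration of $\A_d$ by the order of vanishing at $z$ is invariant under $h$, and thus under $X$. Consequently the constant vector field $\hat X(z)$ on $T$ annihilates all leading forms. Lemma~\ref{la:leading} gives $\hat X(z)\in\CC X_H(z)$. If $X\neq0$, then $\hat X(z)\neq0$, and since $\hat X$ preserves $\mu$ the trajectory is steady. Therefore $X=0$ and the path is closed. Its holonomy fixes all leading forms, so it has finite order.

Now consider a quotient. Its reduced phase space is an invariant submanifold of that of $S$, which gives (i). A path as in (ii) lifts to a path in $T^*S_\CC$ with the same $\mu$, whose displacement has the same image $\bar h$. The lift is thus closed with holonomy of finite order, and the holonomy in the quotient is a subquotient of it.
\end{proof}

\subsection{Imaginary roots}

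\begin{proposition}\label{prop:flat}
If all roots of $\fs$ are purely imaginary, then $S$ is flat.
\end{proposition}

\begin{proof}
We argue by induction over the quotients of $S$, the case $\fn=0$ being clear. Let $\mathfrak i\subset\fn$ be a minimal ideal. The adjoint orbits in $\mathfrak i$ are points or ellipses. Let $0\neq Y\in\mathfrak i$ have maximal length on its orbit. Then $Y$ is an equilibrium of the Euler equation $\dot Y=\ad_Y^*Y$, and the geodesic $\exp(\tau Y)$ lies in $N$. By Proposition~\ref{prop:conditions}(i) the linearised Euler equation is nilpotent. Its matrix is
\[
L=\Omega+C^*,\qquad\text{where}\quad C=\ad_Y,\quad\langle\Omega X,Z\rangle=\langle Y,[X,Z]\rangle .
\]
For an orthonormal basis $e_j$ of $\fs$ put
\[
\delta_j=\tfrac12\tfrac{d^2}{ds^2}\big|_{s=0}|e^{s\ad e_j}Y|^2=|Ce_j|^2-\langle\Omega e_j,Ce_j\rangle\leq0 .
\]
Since $\Omega$ is skew and $\tr C^2=0$, we obtain the Bochner-type identity
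\[
0=\tr L^2=-|\Omega-C+C^*|^2+2\sum_j\delta_j .
\]
Thus all $\delta_j$ vanish and $\Omega-C+C^*=0$. The first statement shows that the ellipses are circles, so our argument applies to every $Y\in\mathfrak i$. By the Koszul formula, the second says that the Killing vector $Y$ has vanishing covariant derivative at the identity. Hence $\mathfrak i$ consists of parallel vector fields. So $S$ is locally the product of a flat factor and the quotient by $\mathfrak i$, which is flat by induction.
\end{proof}

\subsection{The codimension of the derived algebra}

\begin{proposition}\label{prop:rank}
If some root of $\fs$ is not purely imaginary, then $r=1$.
\end{proposition}

\begin{proof}
Suppose $r\geq2$. The roots on $\fn$ are sums of roots on $\fn/[\fn,\fn]$. After passing to a quotient we may therefore assume that $\fn$ is an abelian minimal ideal, of dimension one or two, with a root $\chi$ such that $\re\chi\neq0$. The centraliser of an element outside $\ker\chi$ is an abelian complement to $\fn$, so $S=\fn\rtimes\RR^r$.

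Let $\varpi$ be the momentum conjugate to $t\in\RR^r$. The momentum $p\in\fn^*$ is conserved, and $\mu=(\varpi,w)$ with $w=p\circ e^{\ad t}$. Completing the square, we write
\[
2H=|\varpi+\beta w|^2+|w|^2,\qquad\dot t=\varpi+\beta w,
\]
with a linear map $\beta\colon\fn^*\to\RR^r$. Let $w_0$ be a complex eigenvector for $\chi$, and put $b=\beta w_0$ and $\kappa=|w_0|^2$. For $p=w_0$ we have
\[
w=uw_0,\qquad u=e^{\chi(t)},\qquad\dot\varpi\in\CC\chi .
\]
We use this value of $p$ in the first two cases below.

\emph{Case 1: $|\chi|^2\neq0$ and $(b_\perp,\kappa)\neq(0,0)$}, where $\perp$ denotes the component orthogonal to $\chi$. The vector $\varpi_\perp$ is conserved. We choose it non-zero, and not orthogonal to $b_\perp$ if $b_\perp\neq0$. With $q=\dot u/u$, the equation $H=E$ reads
\[
q^2=|\chi|^2\bigl(2E-|\varpi_\perp+ub_\perp|^2-\kappa u^2\bigr).
\]
For generic $E$ this is a smooth connected conic with two points $(u,q)=(0,\pm q_0)$, and $q_0$ depends non-trivially on $E$. Take a loop that winds once positively around the first point and once negatively around the second. Then $\mu$ and $\log u$ return to their initial values, while $t$ changes by
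\[
\oint(\varpi_\perp+ub_\perp)\frac{du}{uq}=\frac{4\pi i}{q_0}\,\varpi_\perp .
\]
For generic $E$ the displacement is tame and non-trivial. This contradicts Proposition~\ref{prop:conditions}(ii).

\emph{Case 2: $|\chi|^2=0$ and $\nu:=\langle\chi,b\rangle\neq0$.} The set where $\varpi=-b+\sigma\chi$, $\sigma\in\CC$, is invariant. On it
\[
\dot t=(u-1)b+\sigma\chi,\qquad\dot u=\nu u(u-1),\qquad2E=(u-1)^2|b|^2+2\nu(u-1)\sigma+\kappa u^2 .
\]
Along a small circle around $u=1$ the momentum $\mu$ returns, and $t$ changes by $-\pi i(2E+\kappa)\nu^{-2}\chi$. For generic $E$ this is again a contradiction.

\emph{Case 3: the remaining possibilities.} Here $\dim\fn=2$, and conjugating the complement by an element of $N$ adds an arbitrary complex multiple of $\chi$ to $b$.

If $|\chi|^2\neq0$, we can thus achieve $\beta=0$, and $\kappa=0$ means that $|w|^2=e^{2\re\chi(t)}|p|^2$. If $|\chi|^2=0$, then $\re\chi\perp\im\chi$, and we can achieve that $\beta$ takes values in the orthogonal complement of these two vectors. Choose orthonormal vectors $A\parallel\re\chi$ and $B$, with $B\parallel\im\chi$ in the second situation. Let $x,y$ be the corresponding components of $t$, and set the other components of $\varpi$, which are conserved, to zero. In both situations, for real $p\neq0$, the motion in $(x,y)$ is given by
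\[
2H=\dot x^2+\dot y^2+e^{2\rho x}f(y),\qquad\rho=|\re\chi|,
\]
where $f>0$ is periodic or constant. We choose $p$ so that $f$ has a maximum at $0$.

On the line $y=0$ there is a solution with $e^{2\rho x}f(0)=\sech^2\rho\tau$. Its variational equation in the direction $y$ is
\[
\ddot y=c\,\sech^2(\rho\tau)\,y,\qquad c\geq0 .
\]
In the variable $\xi=\tanh\rho\tau$ this is Legendre's equation. At $\xi=\pm1$ it has the double exponent $0$, so the local monodromies $M_\pm$ are non-trivial and unipotent.

Let $j$ be even, and consider the loop that winds $j$ times around $1$ and then $-j$ times around $-1$. Along it, $x=\frac1{2\rho}\log(1-\xi^2)+\text{const}$ returns to its initial value. So do the components of $t$ orthogonal to $A$ and $B$, which are affine functions of $\arcsin\xi$. The displacement therefore lies in $N_\CC$, and $M_+^jM_-^{-j}$ must have finite order.

If $c=0$, this fails because the solution $y=\tau$ changes by a non-zero constant. If $c>0$, the solution that tends to $1$ as $\tau\to+\infty$ is convex, and hence unbounded as $\tau\to-\infty$. So $M_+$ and $M_-$ fix different lines, and the trace of $M_+^jM_-^{-j}$ is a non-constant polynomial in $j$. This is the final contradiction.
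\end{proof}

\section{Extensions of nilpotent groups}\label{sec:layers}

It remains to treat $\fs=\RR A\oplus\fn$, where $A$ is a unit vector orthogonal to $\fn$. We may assume that $D=\ad A$ has an eigenvalue with positive real part on $\fn/[\fn,\fn]$. Write the points of $S$ as $\mathsf n\exp(tA)$, and let $\nu\in\fn^*$ be the left-invariant momentum of $\mathsf n\in N$. Then
\[
2H=p_t^2+\Gamma_t(\nu,\nu),\qquad\Gamma_t(\nu,\nu')=\langle\nu\circ e^{tD},\nu'\circ e^{tD}\rangle .
\]
Viewing $\Gamma_t$ as a map $\fn^*\to\fn$, the equations of motion are
\begin{equation}\label{eq:motion}
\mathsf n^{-1}\dot{\mathsf n}=\Gamma_t\nu,\qquad\dot\nu=\nu\circ\ad(\Gamma_t\nu),\qquad\ddot t=-\tfrac12\Gamma_t'(\nu,\nu).
\end{equation}
The variables of the reduced flow are $t$, $\dot t$ and $\nu$. All of this applies to the quotients of $S$ as well.

\subsection{Stationary momenta}

We call $0\neq\nu\in\fn_\CC^*$ \emph{stationary} if the vectors $\Gamma_t\nu$ commute with each other and $\nu\circ\ad(\Gamma_t\nu)=0$ for all $t$.

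\begin{lemma}\label{la:stationary}
Let $\nu$ be stationary and $U(t)=\Gamma_t(\nu,\nu)$.
\begin{enumerate}
\item The function $U$ is constant or has no critical point in $\CC$.
\item Suppose $U=C_0+Ce^{\omega t}$ with $C\neq0$ and $\omega>0$. If $\Gamma_t(\nu,\nu')=\sum_sc_se^{st}$ with $\re s\geq0$, then $c_s=0$ unless $s/\omega$ is a positive integer.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U$ be non-constant. By \eqref{eq:motion}, $\nu$ is conserved and $\mathsf n=\exp\int\Gamma_t\nu\,d\tau$ is a solution. A loop on the curve $\dot t^2=2E-U(t)$ has its displacement in $N_\CC$. So Proposition~\ref{prop:conditions}(ii) gives
\begin{equation}\label{eq:period}
\oint\frac{\Gamma_t\nu}{\sqrt{2E-U(t)}}\,dt=0 .
\end{equation}

(i) Suppose $U-U(t_0)$ vanishes to order $l\geq2$ at $t_0$. Let $2E\to U(t_0)$, and take the loop around two adjacent turning points near $t_0$. After rescaling, the integral \eqref{eq:period} converges to a non-zero multiple of
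\[
\bigl(1-e^{2\pi i/l}\bigr)\int_0^1\frac{dx}{\sqrt{1-x^l}}\;\Gamma_{t_0}\nu\neq0 ,
\]
a contradiction.

(ii) Take the loop around the turning points $t_0$ and $t_0+2\pi i/\omega$. Up to a non-zero factor independent of $s$, the integral of $e^{st}/\sqrt{2E-U}$ is
\[
e^{st_0}\bigl(e^{2\pi is/\omega}-1\bigr)\,\mathrm B\bigl(s/\omega,\tfrac12\bigr),
\]
where $\mathrm B$ is the Beta function. For $\re s>0$ this is seen by pushing the path to $\re t=-\infty$. Both sides are entire in $s$, so it holds in general. For $\re s\geq0$ the expression vanishes only if $s/\omega$ is a positive integer. As $E$ varies, $t_0$ takes arbitrary values, and the functions $e^{st_0}$ are linearly independent. The claim follows from \eqref{eq:period}.
\end{proof}

\begin{lemma}\label{la:similar}
Let $\mathfrak m\subset\fn^*$ be a $D$-invariant subspace on which $D$ has an eigenvalue with positive real part. If all non-zero elements of $\mathfrak m_\CC$ are stationary, then $\Gamma_t=e^{\omega t}\Gamma_0$ on $\mathfrak m$ for some $\omega>0$.
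\end{lemma}

\begin{proof}
By Lemma~\ref{la:stationary}(i), the zero set of the quadratic form $\Gamma_0'$ in $\mathfrak m_\CC$ is invariant under $e^{tD}$. A complex quadratic form is determined up to scale by its zero set, so $\Gamma_t'=e^{\omega t}\Gamma_0'$ on $\mathfrak m$. Since $\Gamma_t$ grows exponentially as $t\to+\infty$, we have $\Gamma_0'\neq0$ and $\omega>0$. Thus $\Gamma_t=\Gamma^{(0)}+e^{\omega t}\Gamma^{(1)}$ with $\Gamma^{(1)}\neq0$. Lemma~\ref{la:stationary}(ii) gives $\Gamma^{(0)}(\nu,\cdot)=0$ whenever $\Gamma^{(1)}(\nu,\nu)\neq0$. Hence $\Gamma^{(0)}=0$.
\end{proof}

\subsection{The first two layers}

In the quotient by $[\fn,\fn]$ every non-zero momentum is stationary. By Lemma~\ref{la:similar}, after rescaling the metric, $D-\frac12$ is skew on $\fn/[\fn,\fn]$.

The $j$-th graded piece of the lower central series of $\fn$ is a quotient of the $j$-th tensor power of $\fn/[\fn,\fn]$. So $D$ is semisimple, and
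\[
\fn=\fn_1\oplus\fn_2\oplus\cdots,\qquad[\fn_1,\fn_j]=\fn_{j+1},
\]
where the eigenvalues of $D$ on $\fn_j$ have real part $j/2$. On $\fn_i^*\times\fn_j^*$ the form $\Gamma_t$ is a sum of exponentials $e^{st}$ with $\re s=(i+j)/2$. We put
\[
a=e^t,\qquad\fv=\fn_1,\qquad\fz=\fn_2,\qquad\langle J_\zeta x,y\rangle=\zeta([x,y]).
\]
The components of $\nu$ in $\fn_1^*$, $\fn_2^*$ and $\fn_3^*$ are denoted by $P$, $\zeta$ and $\eta$. We identify $\fv$ and $\fz$ with their duals by means of $\Gamma_0$.

\begin{proposition}\label{prop:twostep}
The quotient of $S$ by $\fn_3\oplus\fn_4\oplus\cdots$ is isometric to $S(J)$, and $J$ is resonant.
\end{proposition}

\begin{proof}
We work in this quotient. A non-zero $P\in\fn_1^*$ is stationary, because it annihilates all brackets and $\Gamma_tP\in\CC P+\fz_\CC$. We have $U=e^t|P|^2$, while the exponents on $\fn_1^*\times\fn_2^*$ have real part $3/2$. By Lemma~\ref{la:stationary}(ii), $\Gamma_t$ vanishes on $\fn_1^*\times\fn_2^*$. Then $\Gamma_t\zeta$ is central for $\zeta\in\fn_2^*$, and Lemma~\ref{la:similar} gives $\Gamma_t=e^{2t}\Gamma_0$ on $\fn_2^*$. In exponential coordinates on $N$ the Hamiltonian is now \eqref{eq:SJ}.

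Let $\zeta$ be a real unit vector, and consider the trajectory with $P=0$ and $\dot t^2=1-a^2$. The loop around $t=0$ and $t=\pi i$ has displacement in $N_\CC$, and $\oint a\,d\tau=2\pi$ for a suitable orientation. The variational equations contain the system
\[
\delta\dot v=a\,\delta P,\qquad\delta\dot P=a\,J_\zeta\,\delta P .
\]
By Proposition~\ref{prop:conditions}(ii), the matrix $\exp\bigl(2\pi\bigl(\begin{smallmatrix}0&1\\0&J_\zeta\end{smallmatrix}\bigr)\bigr)$ has finite order. So $J_\zeta$ is invertible and its eigenvalues lie in $i\QQ$. By continuity they are locally constant on the unit sphere of $\fz$. Since $J_\zeta$ and $J_{-\zeta}$ have the same spectrum, they are constant.
\end{proof}

\subsection{The third layer}

\begin{proposition}\label{prop:third}
We have $\fn_3=0$.
\end{proposition}

\begin{proof}
Suppose not, and pass to the quotient by $\fn_4\oplus\fn_5\oplus\cdots$.

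\emph{Step 1: the Hamiltonian.} A non-zero $\zeta\in\fn_2^*$ is stationary, with $\omega=2$. The exponents on $\fn_2^*\times\fn_3^*$ have real part $5/2$, so $\Gamma_t$ vanishes there by Lemma~\ref{la:stationary}(ii). A non-zero $P\in\fn_1^*$ is stationary, with $\omega=1$. So on $\fn_1^*\times\fn_3^*$ only the exponent $s=2$ survives.

The momentum $\eta$ is conserved. We fix it real and non-zero in an irreducible $D$-invariant subspace. Then, for some $c\in\fv$,
\[
2H=\dot t^2+a|W|^2+a^2|\zeta|^2+a^3f(t),\qquad W=P+ac,
\]
where $f>0$ is a constant plus a sinusoid. Replacing $\eta$ by a multiple of some $\eta\circ e^{t_0D}$, we arrange that $f$ has its minimum at $0$ and $f(0)=1$. Then $\epsilon:=f''(0)\geq0$, and $f\equiv1$ if $\epsilon=0$.

Define $\phi\colon\fv\to\fz$ by $\langle\phi x,z\rangle=\eta([x,z])$. The equations \eqref{eq:motion} become
\begin{equation}\label{eq:third}
\begin{gathered}
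\dot\zeta=a\,\phi W,\qquad\dot W=aJ_\zeta W-a^2\phi^*\zeta+\dot a\,c,\\
-2\ddot t=a|W|^2+2a^2\langle W,c\rangle+2a^2|\zeta|^2+(a^3f)' .
\end{gathered}
\end{equation}
We have $\phi\neq0$, since $\fn_3=[\fn_1,\fn_2]$. For $0\neq x\in\fv$ the map $\zeta\mapsto J_\zeta x$ embeds $\fz$ into $x^\perp$, so $\dim\fz<\dim\fv$. Hence both $\fv_0=\ker\phi$ and $\fv_1=\fv_0^\perp$ are non-zero. Write $c=c_0+c_1$ accordingly.

\emph{Step 2: a first equilibrium.} Let $e\in\fv_0$ be a unit vector and $\gamma=\langle e,c\rangle$. Then $t=\dot t=0$, $\zeta=0$, $W=we$ is an equilibrium of \eqref{eq:third} whenever
\begin{equation}\label{eq:w}
w^2+2\gamma w+3=0 .
\end{equation}
Define $\beta x=J_{\phi x}e$, so that $\langle\beta x,y\rangle=\eta([x,[e,y]])$. By the Jacobi identity and $\phi e=0$, the map $\beta$ is symmetric. It vanishes on $\fv_0$ and therefore preserves $\fv_1$.

The linearisation of \eqref{eq:third} has the invariant subspace
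\[
\delta t=\theta,\qquad\delta\zeta=\phi\xi,\qquad\delta W=\dot\xi+\theta c_0,\qquad\xi\in(\fv_1)_\CC .
\]
On this subspace it reads
\begin{equation}\label{eq:lin}
\ddot\theta=-\kappa\theta-\langle c_1,\dot\xi\rangle,\qquad\ddot\xi=-\Theta\xi+\dot\theta\,c_1,
\end{equation}
with
\[
\kappa=|c_0|^2-w^2+\tfrac12\epsilon,\qquad\Theta=(\phi^*\phi-w\beta)|_{\fv_1}.
\]
By Proposition~\ref{prop:conditions}(i), the system \eqref{eq:lin} is nilpotent. In particular $\kappa\det\Theta=0$.

Suppose $\gamma^2<3$. Then $w$ is not real. Since $\phi^*\phi$ is positive definite on $\fv_1$ and $\beta$ is real symmetric, $\Theta$ is invertible. Also $\kappa\neq0$, because either $w^2$ is not real or $w^2=-3$. This is a contradiction. If $\dim\fv_0\geq2$ we could choose $\gamma=0$. Hence $\fv_0=\RR e$, and we may assume $\gamma\leq-\sqrt3$.

Take the smaller root of \eqref{eq:w}. It satisfies $0<w\leq\sqrt3$, so $\kappa\geq0$. With $\psi=\dot\xi-\theta c_1$, the equations \eqref{eq:lin} give
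\[
\begin{pmatrix}\ddot\theta\\\ddot\psi\end{pmatrix}=-\begin{pmatrix}1&0\\0&\Theta\end{pmatrix}\mathsf M\begin{pmatrix}\theta\\\psi\end{pmatrix},
\]
where $\mathsf M\geq0$ is the matrix of the quadratic form $\kappa\theta^2+|\psi+\theta c_1|^2$. The product of the two matrices is nilpotent. It has the same spectrum as the real symmetric matrix $\mathsf M^{1/2}\operatorname{diag}(1,\Theta)\,\mathsf M^{1/2}$, which must therefore vanish. This is impossible for $\kappa>0$. For $\kappa=0$ it means $\Theta=-c_1c_1^*$. We conclude that
\begin{equation}\label{eq:exceptional}
\gamma=-\sqrt3,\qquad f\equiv1,\qquad\sqrt3\,\beta=\phi^*\phi+c_1c_1^*\quad\text{on }\fv_1 .
\end{equation}

\emph{Step 3: $\dim\fv=2$.} By \eqref{eq:exceptional}, the equation $\langle\beta x,x\rangle=1$ defines an ellipsoid in $\fv_1$, of dimension $\dim\fv-2$. Consider the $2$-form on $\fv_1$ given at the point $x$ by
\[
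\Omega_x(y,y')=\eta([x,[y,y']])=\langle J_{\phi x}y,y'\rangle .
\]
It is closed by the Jacobi identity, hence exact. For $x\neq0$ the same formula defines a non-degenerate form on $\fv$, and $\Omega_x(e,y)=\langle\beta x,y\rangle$. So the tangent space of the ellipsoid at $x$ is a complement to $e$ in the $\Omega_x$-orthogonal space of $e$. Thus $\Omega$ restricts to an exact symplectic form on the ellipsoid. By Stokes' theorem the ellipsoid has dimension zero. Hence $\dim\fv=2$ and $\dim\fz=1$.

\emph{Step 4: a second equilibrium.} Let $e,e'$ be an orthonormal basis of $\fv$, identify $\fz$ with $\RR$, and write
\[
\phi e'=\sigma,\qquad J_\zeta e=\lambda\zeta e',\qquad c=-\sqrt3\,e+\varrho\,e' .
\]
Here $\lambda$ is rational by Proposition~\ref{prop:twostep}, and \eqref{eq:exceptional} says $\sqrt3\,\lambda\sigma=\sigma^2+\varrho^2$.

If $\varrho=0$, the momentum $\nu$ of the equilibrium in Step~2 is stationary. The function $U=a|P+ac|^2+a^3$ is not constant and has a critical point at $t=0$. This contradicts Lemma~\ref{la:stationary}(i).

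If $\varrho\neq0$, put $w=\sigma/\lambda$. Then $\varrho^2=\lambda^2w(\sqrt3-w)$, so $0<w<\sqrt3$. The system \eqref{eq:third} has the further equilibrium
\[
t=\dot t=0,\qquad W=we,\qquad\zeta^2=-\tfrac12(w-\sqrt3)^2\neq0 .
\]
Its linearisation has the invariant subspace $\delta t=\theta$, $\delta\zeta=\sigma\xi$, $\delta W=-(\lambda\zeta\xi+\sqrt3\,\theta)e+\dot\xi e'$. On this subspace
\[
\ddot\theta=-\kappa\theta-\lambda\zeta(w+\sqrt3)\,\xi-\varrho\dot\xi,\qquad
\ddot\xi=-\lambda^2\zeta^2\xi-\lambda\zeta(w+\sqrt3)\,\theta+\varrho\dot\theta,
\]
where now $\kappa=\frac12(9-w^2-2\sqrt3\,w)$. The characteristic polynomial is
\[
s^4+\bigl(\kappa+\lambda^2\zeta^2+\varrho^2\bigr)s^2+\lambda^2\zeta^2\bigl(\kappa-(w+\sqrt3)^2\bigr),
\]
and by Proposition~\ref{prop:conditions}(i) it equals $s^4$. The constant term gives $w=2-\sqrt3$. Then $\kappa=4$, $\zeta^2=4\sqrt3-8$ and $\varrho^2=\lambda^2(6\sqrt3-10)$. The coefficient of $s^2$ now gives $\lambda^2(18-10\sqrt3)=4$, which is impossible for rational $\lambda$.
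\end{proof}

\section{The resonant spaces}\label{sec:resonant}

We now prove the converse. Write $\rho=|\zeta|$ and $Q=|P|^2$. Let $J_\alpha$ be the values of $J$ on an orthonormal basis of $\fz$, and $z_\alpha$, $\zeta_\alpha$ the corresponding components. For the Hamiltonian \eqref{eq:SJ}, the vector field $\mathcal D=a^{-1}X_H$ is polynomial in the variables $(a,p_t,v,P,z,\zeta)$:
\begin{equation}\label{eq:D}
\begin{aligned}
\mathcal Da&=p_t,&\mathcal Dv&=P,&\mathcal Dz_\alpha&=a\zeta_\alpha+\tfrac12\langle P,J_\alpha v\rangle,\\
\mathcal Dp_t&=-\tfrac12Q-\rho^2a,\quad&\mathcal DP&=J_\zeta P,\quad&\mathcal D\zeta&=0 .
\end{aligned}
\end{equation}
In particular $Q$ and $R=P-J_\zeta v$ are integrals. We regard $\mathcal D$ as a vector field on all of $\RR^{2n}$, allowing $a\leq0$.

\begin{proposition}\label{prop:sufficient}
If $J$ is resonant and $\fz\neq0$, the geodesic flow of $S(J)$ is maximally superintegrable.
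\end{proposition}

\begin{proof}
Let $q$ be a common denominator of the $\lambda_j$, and let $\psi$ be the time of the flow of $\mathcal D/\rho$ on the set $\zeta\neq0$. By \eqref{eq:D}, the variables $a$, $p_t$, $P$ and $v=J_\zeta^{-1}(P-R)$ are trigonometric polynomials in $\psi/q$ of bounded degree. The mean value of $a$ is $-Q/(2\rho^2)$, and that of $P$ is zero.

We claim that $\mathcal Dz_\alpha$ has mean value zero. Write $J_\zeta=i\rho\sum_\lambda\lambda\,\Pi_\lambda$, where the sum runs over the distinct $\lambda_j$ and the spectral projections $\Pi_\lambda$ are smooth in $\zeta$. Differentiate with respect to $\zeta_\alpha$. Since the $\lambda$ are constant and $\Pi_\lambda(\partial\Pi_{\lambda'})\Pi_\lambda=0$ for all $\lambda,\lambda'$, we get
\[
\sum_\lambda\Pi_\lambda J_\alpha\Pi_\lambda=\frac{\zeta_\alpha}{\rho^2}\,J_\zeta .
\]
The left hand side is the average of $J_\alpha$ under conjugation by $e^{\psi J_\zeta/\rho}$. So $\langle P,J_\alpha J_\zeta^{-1}(P-R)\rangle$ has mean value $Q\zeta_\alpha/\rho^2$. Half of this cancels the mean value of $a\zeta_\alpha$, which proves the claim.

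Hence $z$ is a trigonometric polynomial as well, and $\mathcal D/\rho$ generates a circle action. Let $f$ be a polynomial on $\RR^{2n}$ and $\bar f$ its average. Along the orbits, $f$ is a trigonometric polynomial in $\psi/q$ of degree at most some $l$. Therefore
\[
\prod_{j=1}^l\Bigl(\mathcal D^2+\frac{j^2}{q^2}\,\rho^2\Bigr)f=\frac{l!^2}{q^{2l}}\,\rho^{2l}\,\bar f .
\]
The left hand side is a polynomial, so $\rho^{2l}\bar f$ is an integral that is polynomial in the momenta. The same holds for $\rho^2$.

Choose a principal orbit that meets the region $a>0$. Near it there are $2n-1$ invariant smooth functions with independent differentials. Approximate them by polynomials in the $C^1$ norm on a compact invariant neighbourhood of the orbit. The averages of these polynomials still have independent differentials along the orbit. So the differentials of the polynomial integrals span a space of dimension $2n-1$ at some point with $a>0$. By analyticity this holds on a dense open set.
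\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly (ii) implies (i). Assume (i). By Lemma~\ref{la:growth} and Proposition~\ref{prop:reduction}, $M$ is a compact symmetric space of rank one or a solvable group. In the latter case it is flat by Proposition~\ref{prop:flat}, or it is a resonant $S(J)$ up to scale by Propositions~\ref{prop:rank}, \ref{prop:twostep} and~\ref{prop:third}. This gives (iii).

Assume (iii). For Euclidean spaces, real hyperbolic spaces and compact symmetric spaces of rank one, the isometry group is transitive on the unit cotangent bundle. The Killing vectors then provide $2n-1$ independent integrals. The remaining case is Proposition~\ref{prop:sufficient}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The compact case is part of the theorem, and nilpotent groups are covered by Proposition~\ref{prop:flat}. A non-compact symmetric space in the list is contractible, so it has no compact factor. It is then a solvable group for which $r$ equals the rank, and Proposition~\ref{prop:rank} applies unless it is flat. Finally, if $J$ is resonant and $\fz\neq0$, then $\dim\fv$ is even and larger than $\dim\fz$. As $n=1+\dim\fv+\dim\fz$, this gives (ii) and (iii).
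\end{proof}

\begin{example}
For $\dim\fz=1$, any invertible skew matrix with eigenvalues in $i\QQ$ is resonant. For $\fz=\mathfrak{su}(2)$, suitably normalised, so is any sum of representations of half-integer spin. In every dimension of $\fz$, the non-zero rational multiples of Clifford modules are resonant.
\end{example}

\section{Damek--Ricci spaces}\label{sec:DR}

In this last section we assume $J_\zeta^2=-\rho^2$, and we write the integrals down explicitly.

\begin{proof}[Proof of Theorem~\ref{thm:DR}]
The following integrals are linear in the momenta:
\begin{gather*}
\zeta,\qquad R=p-\tfrac12J_\zeta v,\qquad\mathsf D=p_t+\tfrac12\langle v,p\rangle+\langle z,\zeta\rangle,\\
L_{\alpha\beta}=z_\alpha\zeta_\beta-z_\beta\zeta_\alpha+\tfrac12\langle J_\alpha J_\beta v,p\rangle\qquad(\alpha\neq\beta).
\end{gather*}
The first three generate left translations. The $L_{\alpha\beta}$ generate isometric automorphisms, because $\frac12[J_\alpha J_\beta,J_\zeta]=\zeta_\alpha J_\beta-\zeta_\beta J_\alpha$.

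The functions $H$ and $Q$ are quadratic integrals. So are the components of the vector
\[
Y=\tfrac12Q\,v+p_t\,P-a\,J_\zeta P ,
\]
since by \eqref{eq:D}
\[
\mathcal DY=\tfrac12QP-\bigl(\tfrac12Q+\rho^2a\bigr)P+p_tJ_\zeta P-p_tJ_\zeta P-aJ_\zeta^2P=0 .
\]

To prove independence we work on the open set where $\zeta\neq0$ and $p_t>0$. We show that a point of this set depends smoothly on $t$ and the values of the listed integrals. First, $p_t$ is determined by $t$, $H$, $Q$ and $\zeta$. Next,
\[
J_\zeta Y+\tfrac12QR=\bigl(\tfrac12Q+\rho^2a+p_tJ_\zeta\bigr)P ,
\]
and the operator on the right is invertible. This determines $P$, then $v=J_\zeta^{-1}(P-R)$, and then $p$. Finally $\mathsf D$ and the $L_{\alpha\beta}$ determine $\langle z,\zeta\rangle$ and $z\wedge\zeta$, hence $z$. So the differentials of the listed integrals span a space of dimension $2n-1$. If homogeneous quadratic integrals are wanted, the linear ones can be replaced by their squares.

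A Damek--Ricci space is Einstein and does not have constant curvature \cite{BTV95}. Its Weyl tensor therefore has constant non-zero norm. If a conformally related metric is locally symmetric, its Weyl tensor has constant norm as well. The conformal factor is then constant, and the space itself is symmetric. St\"ackel transformations change the metric conformally, which proves the second claim.
\end{proof}

By Heber's theorem \cite{Heb06}, a simply connected homogeneous harmonic manifold is flat, symmetric of rank one, or a Damek--Ricci space. Theorem~\ref{thm:DR} thus shows that the geodesic flow of every homogeneous harmonic manifold is superintegrable of second order.

Theorem~\ref{thm:main} identifies the homogeneous geometries on which a classification of potentials can be non-empty. We have not classified these potentials. Nor have we determined the lowest possible order of the integrals on a general resonant space, so it remains open which $S(J)$ besides the Damek--Ricci and real hyperbolic spaces are of second order. The Damek--Ricci spaces, the first non-symmetric one of which has dimension seven, are natural test cases for extending the algebraic-geometric approach of \cite{KSV23,KSVsurf} beyond conformally flat geometry.

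\end{document}
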